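\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\lb}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hH}[1]{$(\mathcal H_{#1})$}
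\newcommand{\hD}[1]{$(\mathcal D_{#1})$}

\title[H-J equations with state-constraint on general variable domains]{Convergence of solutions for nonlinear Hamilton--Jacobi equations with state-constraint on general variable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B40, 37J50, 49L25}
\keywords{Hamilton--Jacobi equations, state-constraint problems, vanishing discount, Mather measures, shape derivative}

\begin{document}

\begin{abstract}
For convex Hamiltonians $H_\lb(x,p,u)$ tending to $H(x,p)$, we study the limit as $\lb\to0^+$ of the solutions of
\[
H_\lb(x,Du,u)\le C_\lb\ \text{ in }\Om_\lb,\qquad H_\lb(x,Du,u)\ge C_\lb\ \text{ on }\ol\Om_\lb .
\]
Convergence was known when the $\Om_\lb$ are dilations of a star-shaped domain. We prove it for open sets $\Om_\lb$ with no regularity that approach a Lipschitz domain $\Om$. The boundary has to move at order $\lb$ only near the Aubry set. It needs a velocity only almost everywhere with respect to certain boundary measures generated by the Mather measures. These measures determine the limit and give a Hadamard formula for the ergodic constant. Under a nondegeneracy condition we also obtain convergence when the boundary moves faster than the discount. The Lagrangian is assumed to be $C^1$ near the boundary points of the Aubry set. Without this assumption, we show that a linear shear of a convex domain can make the solutions diverge.
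\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded domain and let $H(x,p)$ be continuous, convex and superlinear in $p$. The \emph{critical Hamilton--Jacobi (H-J) equation with state-constraint} is
\begin{equation}\label{eq:0}
\begin{cases}
H(x,Du)\le c(H), & x\in\Om,\\
H(x,Du)\ge c(H), & x\in\ol\Om,
\end{cases}
\end{equation}
understood in the viscosity sense \cite{S,CDL}. Here the \emph{ergodic constant} is
\begin{equation}\label{eq:c}
c(H):=\inf\{c\in\R \mid H(x,Du)\le c\text{ has a solution in }\Om\}.
\end{equation}
Equation \eqref{eq:0} usually has many solutions. To single one out, we perturb both the equation and the domain:
\begin{equation}\label{eq:lb}
\begin{cases}
H_\lb(x,Du_\lb,u_\lb)\le C_\lb, & x\in\Om_\lb,\\
H_\lb(x,Du_\lb,u_\lb)\ge C_\lb, & x\in\ol\Om_\lb .
\end{cases}
\end{equation}
The model case is $H_\lb(x,p,u)=\mathsf H(x,p,\lb u)$, where $\mathsf H$ is a \emph{contact Hamiltonian} with Lagrangian $\mathsf L$ and $\mathsf H(\cdot,\cdot,0)=H$. We ask whether the whole family $u_\lb$ converges when $\lb\to0^+$, $\Om_\lb\to\Om$ and $C_\lb\to c(H)$.

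On a closed manifold and for the linear discount, convergence was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Boundary value problems on a fixed domain were treated by duality in \cite{IMT}. For contact Hamiltonians, the strict monotonicity assumed in \cite{WYZ} was reduced to a sign condition on Mather measures in \cite{CFZZ}, and bounded families were handled without monotonicity in \cite{DNYZ}. Chen \cite{Ch} added a potential of order $\lb$. Recently Ni and Zavidovique \cite{NZ} allowed discounts that vanish to any order $q>0$. In all these works the underlying space is fixed.

Variable domains were introduced by Tu \cite{Tu}, and the closest work to ours is that of Tu and Zhang \cite{TZ}. They take a strictly star-shaped $\Om$, dilations $\Om_\lb=(1+r(\lb))\Om$ with $r(\lb)/\lb\to\eta\in\R$, and $\mathsf H$ increasing in $u$ at a uniform positive rate. By \cite[Theorem 1.3]{TZ}, $u_\lb$ converges exactly when $(C_\lb-c(H))/\lb$ has a limit $\zeta$. The limit is the largest critical subsolution $w$ such that
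\begin{equation}\label{eq:TZ}
\int w\,\partial_u\mathsf L(x,v,0)\,d\mu+\eta\int x\cdot\partial_x\mathsf L(x,v,0)\,d\mu+\zeta\ge0
\end{equation}
for all Mather measures $\mu$. Deformations $\Om_\lb=(\Id+\lb V)(\Om)$ by a general smooth field $V$ are left open in \cite[Remark 1.7(ii)]{TZ}. Likewise, the ergodic constant has been differentiated along dilations \cite{Tu,TZ,BKT}, while for general perturbations the recent paper of Han and Tu \cite{HT} gives a stability estimate but no derivative.

In this paper we settle the question of general deformations. The answer is positive if the Lagrangian is $C^1$ near the boundary points of the Aubry set. In that case $\Om_\lb$ need not be Lipschitz, or even homeomorphic to $\Om$. The answer is negative under the weaker regularity that suffices for dilations. We also prove a convergence theorem for $\eta=\infty$, a regime for which \cite[Theorem 1.8]{Tu} gives an example of divergence.

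\subsection{Setting}
Throughout, $\Om$ is open, bounded and connected, with Lipschitz boundary. We write $d$ for the signed distance to $\partial\Om$, negative in $\Om$. The $\Om_\lb$ are open sets. A bounded open set $\cU$ contains $\ol\Om$ and all $\ol\Om_\lb$. We assume:
\begin{itemize}
\item[\hH1] $H\in C(\ol\cU\times\R^n)$ and $H_\lb\in C(\ol\cU\times\R^n\times\R)$ are convex in $p$. Each is superlinear in $p$, uniformly for $(x,u)$ in compact sets.
\item[\hH2] Their Lagrangians satisfy $L_\lb(x,v,u)=L(x,v)+\lb G(x,v,u)+o(\lb)$ uniformly on compact sets, with $G$ continuous.
\end{itemize}
Let $\cS$ be the set of solutions of $H(x,Dw)\le c(H)$ in $\Om$. They are Lipschitz, and we extend each of them to a Lipschitz function on $\R^n$. A probability measure $\mu$ on $\ol\Om\times\R^n$ is \emph{holonomic} if $\int|v|\,d\mu<\infty$ and $\int D\phi(x)\cdot v\,d\mu=0$ for all $\phi\in C^1(\R^n)$. The set $\cM$ of \emph{Mather measures} consists of the holonomic $\mu$ with $\int L\,d\mu=-c(H)$.

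The \emph{Aubry set} $\cA\subset\ol\Om$ is the common zero set of all nonnegative $f\in C(\ol\Om)$ for which $H(x,Dw)\le c(H)-f$ has a solution in $\Om$. Put $\Gamma:=\cA\cap\partial\Om$ and fix an open set $\cO$ with $\Gamma\subset\cO\subset\cU$. It may be as small as we like.
\begin{itemize}
\item[\hH3] For all $w\in\cS$ and $\mu\in\cM$, the map $t\mapsto\int G(x,v,w(x)+t)\,d\mu$ is a decreasing bijection of $\R$.
\item[\hH4] $L$ is of class $C^1$ on $\cO\times\R^n$.
\end{itemize}
Assumption \hH4 holds if, for $x\in\cO$, $H$ is strictly convex in $p$ and $\partial_xH$ is continuous. Under \hH4, each $\mu\in\cM$ determines a unique $\R^n$-valued measure $\sigma_\mu$ on $\Gamma$ such that
\begin{equation}\label{eq:sigma}
\int_\Gamma W\cdot d\sigma_\mu=-\int\delta_WL\,d\mu,\qquad
\delta_WL:=\partial_xL\cdot W(x)+\partial_vL\cdot DW(x)v,
\end{equation}
for all $W\in C_c^\infty(\cO;\R^n)$ (Proposition \ref{prop:sigma}). We call $\sigma_\mu$ the \emph{reaction measure} of $\mu$. In mechanical terms it is the mean force that the motion exerts on the wall.

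The displacement of the boundary is measured on a scale $r=r(\lb)>0$ with $r(\lb)\to0$.

\begin{defn}\label{def:vel}
Let $a>0$. A vector $\xi\in\R^n$ is an \emph{$a$-velocity} on an open set $B$ if, for all small $\lb$ and all $x\in B$,
\[
x\in\Om_\lb\ \Longrightarrow\ d(x-r\xi)\le ar,\qquad\quad x\notin\Om_\lb\ \Longrightarrow\ d(x-r\xi)\ge-ar .
\]
It is a \emph{velocity at} $y\in\partial\Om$ if, for every $a>0$, it is an $a$-velocity on some neighborhood of $y$.
\end{defn}

Our assumptions on the domains are the following.
\begin{itemize}
\item[\hD1] $\sup_{\Om_\lb\triangle\Om}|d|\to0$, and there is $K>0$ such that $|d|\le Kr$ on $(\Om_\lb\triangle\Om)\cap\cO$ for small $\lb$.
\item[\hD2] There are a bounded Borel map $V:\Gamma\to\R^n$ and a Borel set $E\subset\Gamma$ such that $V(y)$ is a velocity at each $y\in E$, and $|\sigma_\mu|(\Gamma\setminus E)=0$ for all $\mu\in\cM$.
\end{itemize}
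The next condition is used only where it is mentioned.
\begin{itemize}
\item[\hD3] Each $\Om_\lb$ has Lipschitz boundary, and any $x,y\in\Om_\lb$ are joined in $\Om_\lb$ by a curve of length at most $C|x-y|$, with $C$ independent of $\lb$.
\end{itemize}
We write
\[
J(\mu):=\int_\Gamma V\cdot d\sigma_\mu,\qquad\mu\in\cM .
\]
Solutions of \eqref{eq:lb} need not be unique in this generality. We call a family of solutions (or subsolutions) $u_\lb\in C(\ol\Om_\lb)$ \emph{admissible} if every $H_\lb$ is nondecreasing in $u$, or if $\sup_\lb\|u_\lb\|_\infty<\infty$. Existence is discussed in Remark \ref{rmk:exist}.

\subsection{Main results}

\begin{thm}\label{thm:main}
Assume \hH1--\hH4, \hD1, \hD2, $r(\lb)/\lb\to\eta\in[0,\infty)$ and $C_\lb\to c(H)$. For an admissible family of solutions $u_\lb$ of \eqref{eq:lb}, the following are equivalent:
\begin{itemize}
\item[(a)] $\zeta=\lim_{\lb\to0^+}(C_\lb-c(H))/\lb$ exists in $\R$;
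\item[(b)] $u_\lb$ converges locally uniformly in $\Om$;
\item[(c)] $u_\lb(x_0)$ has a finite limit for one point $x_0\in\Om$.
\end{itemize}
In this case the limit $u_0$ solves \eqref{eq:0} and is the largest element of
\begin{equation}\label{eq:E}
\cE^{\eta,\zeta}:=\Big\{w\in\cS\ \Big|\ \int G(x,v,w(x))\,d\mu-\eta J(\mu)+\zeta\ge0,\ \ \forall\mu\in\cM\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:zeta}
\zeta=\max_{\mu\in\cM}\Big\{\eta J(\mu)-\int G(x,v,u_0(x))\,d\mu\Big\}.
\end{equation}
If \hD3 also holds, then $\max_{\ol\Om_\lb}|u_\lb-u_0|\to0$.
\end{thm}

\begin{rmk}\quad
\begin{itemize}
\item[(i)] Let $\Om_\lb=\Phi_\lb(\Om)$, where the $\Phi_\lb$ are homeomorphisms of $\R^n$ and $(\Phi_\lb-\Id)/\lb$ converges uniformly to a bounded continuous field $V$. Then \hD1 and \hD2 hold with $r=\lb$ and $E=\Gamma$. This includes the deformations proposed in \cite[Remark 1.7(ii)]{TZ}. One may further modify $\Om_\lb$ in any way inside a layer of width $o(\lb)$ around its boundary.
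\item[(ii)] The velocity may jump. Let $\partial\Om$ be $C^1$ with outer normal $\nu$, and let $\Om_\lb=\{d<\lb h\}$ with $h$ bounded and lower semicontinuous. The theorem applies with $V=h\nu$ as soon as $h$ is continuous at $|\sigma_\mu|$-almost every point, for each $\mu\in\cM$.
\item[(iii)] No speed is prescribed away from $\Gamma$. If $\cA\subset\Om$, we can take $\cO=\emptyset$. Then \hH4 and \hD2 are void, and $\Om_\lb$ may approach $\Om$ arbitrarily slowly.
\item[(iv)] In the model case $G=u\,\partial_u\mathsf L(x,v,0)$, so \hH3 means that $\int\partial_u\mathsf L(x,v,0)\,d\mu<0$ on $\cM$. This is the condition of \cite{CFZZ,DNYZ}, and it gives the weakening anticipated in \cite[Remark 1.7(i)]{TZ}. The discounts of \cite{NZ} correspond to $H_\lb=\mathsf H(x,p,\lb^{1/q}u)$ and $G=-a(x,v)\operatorname{sgn}(u)|u|^q$, with $a\ge0$ and $\int a\,d\mu>0$ on $\cM$. A potential as in \cite{Ch} adds a function of $x$ to $G$.
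\end{itemize}
\end{rmk}

Let $c(\lb)$ be the ergodic constant of $H$ on $\Om_\lb$, defined as in \eqref{eq:c}.

\begin{thm}[Hadamard formula]\label{thm:had}
Under \hH1, \hH4, \hD1 and \hD2,
\[
\lim_{\lb\to0^+}\frac{c(\lb)-c(H)}{r(\lb)}=\max_{\mu\in\cM}\int_\Gamma V\cdot d\sigma_\mu .
\]
In particular, condition (a) of Theorem \ref{thm:main} always holds for $C_\lb=c(\lb)$.
\end{thm}

For dilations, no derivative of $L$ in $v$ is needed.

\begin{cor}\label{cor:dil}
Assume \hH1--\hH3, and that $L((1+\delta)x,v)=L(x,v)+\delta\,x\cdot\partial_xL(x,v)+o(\delta)$ locally uniformly. Let $\Om_\lb=(1+s_\lb)\Om$ with $s_\lb/\lb\to\eta\in\R$, and let $C_\lb\to c(H)$. Then the conclusions of Theorem \ref{thm:main} hold with $J(\mu)=-\int x\cdot\partial_xL\,d\mu$.
\end{cor}

The star-shaped domains of \cite{TZ} have a Lipschitz gauge function, hence a Lipschitz boundary. So Corollary \ref{cor:dil} contains \cite[Theorem 1.3]{TZ}. Here we read the differentiability hypotheses of that theorem as holding for the Lagrangian, as both \eqref{eq:TZ} and its proof require. The next result shows that this weaker regularity is not enough for other deformations.

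\begin{thm}\label{thm:ex}
Let $\Om=\{x\in\R^3\mid x_1^2+x_2^2<4,\ |x_3|<1\}$, $V(x)=(0,0,x_1)$ and $\Om_\lb=(\Id+\lb V)(\Om)$. There is a $C^1$ Hamiltonian $H$, convex and superlinear in $p$, such that:
\begin{itemize}
\item[(i)] $c(H)=0$, and the derivatives of $L$ in $x$ of all orders exist and are continuous in $(x,v)$;
\item[(ii)] the solutions of \eqref{eq:lb} with $H_\lb=\lb u+H$ and $C_\lb=0$ do not converge pointwise in $\Om$.
\end{itemize}
\end{thm}

For this Hamiltonian the solutions converge on dilated domains, by Corollary \ref{cor:dil}, and diverge on sheared ones. Hence \hH4 cannot be removed from Theorem \ref{thm:main}.

\subsection{Domains moving faster than the discount}
When $\eta=\infty$, the motion of the boundary chooses a Mather measure, and the discount only fixes an additive constant.

\begin{thm}\label{thm:fast}
Assume \hH1--\hH4, \hD1--\hD3 and $r(\lb)/\lb\to\infty$. Suppose that $J$ has a unique maximizer $\mu_V$ on $\cM$, and that $(C_\lb-c(\lb))/\lb\to\zeta\in\R$. Then every admissible family of solutions of \eqref{eq:lb} satisfies $\max_{\ol\Om_\lb}|u_\lb-u_0|\to0$, where $u_0$ solves \eqref{eq:0} and is the largest $w\in\cS$ with
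\[
\int G(x,v,w(x))\,d\mu_V+\zeta\ge0 .
\]
\end{thm}

For example, let $H=\frac12|p|^2-U(x)$, where $U\in C^1$ attains its minimum over $\ol\Om$ exactly at $y_1,\dots,y_k\in\partial\Om$. Then $\cM$ is the convex hull of the measures $\delta_{(y_i,0)}$, whose reaction measures are $-DU(y_i)\delta_{y_i}$. The uniqueness assumption says that the largest of the numbers $-DU(y_i)\cdot V(y_i)$ occurs only once.

\subsection{Organization of the paper}
Section \ref{sec:2} collects the facts on Mather measures that we need and constructs the reaction measures. Section \ref{sec:3} proves Theorems \ref{thm:main} and \ref{thm:had} and Corollary \ref{cor:dil}. The proofs in \cite{TZ,NZ} follow calibrated curves of $u_\lb$. Since our $\Om_\lb$ have no regularity, we construct $C^1$ barriers instead (Proposition \ref{prop:bar}). Theorems \ref{thm:fast} and \ref{thm:ex} are proved in Sections \ref{sec:4} and \ref{sec:5}. Two technical lemmas are proved in the Appendix.

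\section{Mather measures with state-constraint and their reaction on the boundary}\label{sec:2}

From now on we normalize $c(H)=0$. We use the standard fact that, for a convex coercive Hamiltonian, viscosity subsolutions are exactly the locally Lipschitz almost everywhere subsolutions.

Since $\partial\Om$ is Lipschitz, each boundary point has a neighborhood in which $e\cdot Dd\ge1$ a.e., where $e$ is a multiple of the vertical direction of the local graph. A partition of unity gives $N\in C_c^\infty(\R^n;\R^n)$ and $\rho_0>0$ such that $N(x)\cdot Dd\ge1$ a.e. in $B(x,\rho_0)$ whenever $|d(x)|\le\rho_0$. Hence, for some $\rho_1>0$,
\begin{equation}\label{eq:N}
d(z-tN(x))\le d(z)-t,\quad d(z+tN(x))\ge d(z)+t\qquad\text{if }\ |d(x)|,\ |z-x|,\ t\in[0,\rho_1].
\end{equation}
Points with $d(x)<-\rho_1$ stay in $\Om$ under all the small displacements used below, and we do not mention them again.

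\begin{lem}\label{lem:smooth}
Let $f\in C(\ol\Om)$ and $H(x,Dw)\le f$ in $\Om$. For each $\delta>0$ there is $\wt w\in C^1(\R^n)$ with $|\wt w-w|\le\delta$ and $H(x,D\wt w)\le f+\delta$ on $\ol\Om$.
\end{lem}

The proof, by the inward shift of \cite{S,CDL}, is in the Appendix. Versions for star-shaped and $C^1$ domains appear in \cite{TZ,HT}. The next lemma is the usual duality behind Mather measures (compare \cite{IMT}).

\begin{lem}\label{lem:HB}
Let $Q=\ol\Om\times\ol B_\rho$ and $F\in C(Q)$. If $\int F\,d\mu>0$ for every holonomic $\mu$ supported in $Q$, then $D\psi(x)\cdot v<F(x,v)$ on $Q$ for some $\psi\in C^1(\R^n)$.
\end{lem}

\begin{proof}
Otherwise the affine space $\{F-D\psi\cdot v\}$ misses the open cone of positive functions in $C(Q)$. The Hahn--Banach theorem gives a probability measure $\mu$ on $Q$ with $\int(F-D\psi\cdot v)\,d\mu\le0$ for all $\psi$. By linearity in $\psi$, the measure $\mu$ is holonomic and $\int F\,d\mu\le0$, a contradiction.
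\end{proof}

Fix $R_0$ such that $H(x,p)\le1$ implies $|p|\le R_0-1$. Fix any $R$ so large that
\begin{equation}\label{eq:R}
L(x,v)\ge R_0|v|+|L(x,0)|+1\qquad\text{for }|v|\ge R .
\end{equation}
Let $M>0$, $|u|\le M$ and $|p|\le R_0$. For $\lb$ small depending on $M$, the concave function $v\mapsto p\cdot v-L_\lb(x,v,u)$ is smaller on $|v|=R$ than at $v=0$. Therefore
\begin{equation}\label{eq:max}
H_\lb(x,p,u)=\max_{|v|\le R}\big(p\cdot v-L_\lb(x,v,u)\big),\qquad H(x,p)=\max_{|v|\le R}\big(p\cdot v-L(x,v)\big).
\end{equation}
The same argument with larger $R_0$ and $R$ shows that $H_\lb\to H$ locally uniformly.

\begin{prop}\label{prop:M}
There are $w_*\in\cS$ and $0\le f_*\in C(\ol\Om)$ with $H(x,Dw_*)\le-f_*$ in $\Om$ and $\cA=\{f_*=0\}$. Every holonomic measure satisfies $\int L\,d\mu\ge0$. The set $\cM$ is nonempty and weakly compact, and its elements are supported in $\cA\times\ol B_R$.
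\end{prop}

\begin{proof}
The set $\cS$ is nonempty by the Arzel\`a--Ascoli theorem. As in \cite{FS}, choose countably many pairs $(w_j,f_j)$ with $H(x,Dw_j)\le-f_j$, $0\le f_j\le1$ and $\min_{\ol\Om}w_j=0$, such that the sets $\{f_j>0\}$ cover $\ol\Om\setminus\cA$. Then $(w_*,f_*)=\sum_{j\ge1}2^{-j}(w_j,f_j)$ works, by convexity.

Let $\wt w$ be given by Lemma \ref{lem:smooth} for $w_*$ and $\delta<1$. For holonomic $\mu$ we have $\int L\,d\mu=\int(L-D\wt w\cdot v)\,d\mu$. The integrand is at least $f_*-\delta$ everywhere, and at least $1$ where $|v|\ge R$. Letting $\delta\to0$ gives $\int L\,d\mu\ge0$ and the claim on supports. Compactness follows.

If $\cM$ were empty, Lemma \ref{lem:HB} would give $\psi$ and $a>0$ with $D\psi\cdot v\le L-a$ on $\ol\Om\times\ol B_R$. Take $s\in(0,1)$ with $s|D\psi|\le1$ on $\ol\Om$, and $\delta<sa$. By \eqref{eq:max}, the function $\phi=(1-s)\wt w+s\psi$ satisfies $H(x,D\phi)\le\delta-sa<0$. This contradicts $c(H)=0$.
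\end{proof}

We now construct $\sigma_\mu$. It is a stationary analogue of the measure multiplier of state-constrained optimal control. Its normality is in the spirit of Hadamard's structure theorem for shape derivatives.

\begin{prop}\label{prop:sigma}
Assume \hH4. For each $\mu\in\cM$, formula \eqref{eq:sigma} defines a vector measure $\sigma_\mu$ on $\Gamma$ with the following properties.
\begin{itemize}
\item[(i)] The measure $\tau_\mu:=N\cdot\sigma_\mu$ is nonnegative, and $\sigma_\mu=n_\mu\tau_\mu$ with $|n_\mu|\le1$ and $N\cdot n_\mu=1$. For smooth $h$, the map $\mu\mapsto\int h\,d\tau_\mu$ is continuous on $\cM$.
\item[(ii)] For $\tau_\mu$-a.e. $y$ the following holds for all $\xi\in\R^n$ and $a\ge0$: if $|\xi\cdot Dd|\le a$ a.e. near $y$, then $|\xi\cdot n_\mu(y)|\le a$.
\end{itemize}
\end{prop}

\begin{proof}
Put $T(W)=-\int\delta_WL\,d\mu$. Call $W\in C_c^\infty(\cO;\R^n)$ \emph{outward} if $\Id-tW$ maps $\ol\Om$ into itself for small $t>0$. In that case the image of $\mu$ under $(x,v)\mapsto(x-tW(x),v-tDW(x)v)$ is holonomic, so its action is nonnegative. Differentiating at $t=0$ gives $T(W)\ge0$.

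If $\supp W\subset\Om$, both $W$ and $-W$ are outward, so $T(W)=0$. Also $T(W)=0$ if $\supp W$ misses $\cA$. Thus the distribution $T$ is supported in $\Gamma$. If $h\in C_c^\infty(\cO)$ and $|W|\le h$, then $hN\pm W$ are outward by \eqref{eq:N}, so
\[
|T(W)|\le T(hN).
\]
Hence $T$ is a measure $\sigma_\mu$, and $|\sigma_\mu|\le N\cdot\sigma_\mu$. The identity $\int h\,d\tau_\mu=-\int\delta_{hN}L\,d\mu$ gives continuity in $\mu$; a general smooth $h$ is first cut off away from $\Gamma$. This proves (i).

Suppose that $\xi\cdot Dd\ge0$ a.e. in a ball $B\subset\cO$. Then $h\xi$ is outward for $0\le h\in C_c^\infty(B)$, so $\xi\cdot n_\mu\ge0$ holds $\tau_\mu$-a.e. in $B$. Discard the null sets coming from all rational balls and rational vectors. Let $y$ be a remaining point, let $\xi,a$ be as in (ii), and let $a'>a$. Then $(a'N(y)\pm\xi)\cdot Dd\ge a'-a$ a.e. near $y$. Approximating $a'N(y)\pm\xi$ by rational vectors, we get $a'\pm\xi\cdot n_\mu(y)\ge0$. Now let $a'\to a$.
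\end{proof}

\section{Convergence of viscosity solutions in general variable domains}\label{sec:3}

Assumptions \hH4, \hD2 and the second half of \hD1 enter the proofs only through the following lemma, which is proved in the Appendix.

\begin{lem}\label{lem:maps}
Assume \hH1, \hH4, \hD1, \hD2, and let $b>0$. There are an open set $\cN$ with $\cA\subset\cN\Subset\cU$, functions $\Lambda^\pm\in C(\ol\cU\times\R^n)$, and smooth maps $\Phi^\pm_\lb$ tending to $\Id$ in $C^1(\R^n)$, such that:
\begin{itemize}
\item[(i)] $\Phi^-_\lb(\cN\cap\ol\Om)\subset\Om_\lb$ and $\Phi^+_\lb(\cN\cap\ol\Om_\lb)\subset\ol\Om$ for small $\lb$;
\item[(ii)] $L(\Phi_\lb^\pm(x),D\Phi_\lb^\pm(x)v)=L(x,v)\pm r\Lambda^\pm(x,v)+o(r)$ uniformly on $\cN\times\ol B_R$;
\item[(iii)] $\big|\int\Lambda^\pm d\mu-J(\mu)\big|\le b$ for all $\mu\in\cM$.
\end{itemize}
In particular, $J$ is continuous on $\cM$.
\end{lem}

The maps $\Phi_\lb^-$ let us test subsolutions against Mather measures, as in \cite{DFIZ,TZ}. Let $\wt H(x,p)$ be continuous, convex and superlinear, with Lagrangian $\wt L$. If $\wt H(x,Du)\le C$ has a solution $u$ near the compact set $\Phi_\lb^-(\cA)\subset\Om_\lb$, then
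\begin{equation}\label{eq:test}
C+\int\wt L\big(\Phi_\lb^-(x),D\Phi_\lb^-(x)v\big)\,d\mu\ge0\qquad\text{for all }\mu\in\cM .
\end{equation}
Indeed, mollifying $u$ gives a smooth $\phi$ with $\wt H(x,D\phi)\le C+\delta$ on $\Phi^-_\lb(\cA)$. We combine $\int D(\phi\circ\Phi_\lb^-)\cdot v\,d\mu=0$ with Fenchel's inequality and let $\delta\to0$.

The maps $\Phi^+_\lb$ give barriers close to any prescribed critical subsolution.

\begin{prop}[Barriers]\label{prop:bar}
Assume \hH1, \hH4, \hD1, \hD2. Let $g\in C(\ol\cU\times\R^n)$ satisfy $\int g\,d\mu>J(\mu)$ for all $\mu\in\cM$. Let $w\in\cS$ and $\eps>0$. For small $\lb$ there is $\phi_\lb\in C^1(\R^n)$ such that, for $x\in\ol\Om_\lb$ and $|v|\le R$,
\[
|\phi_\lb(x)-w(x)|\le\eps,\qquad|D\phi_\lb(x)|\le R_0,\qquad D\phi_\lb(x)\cdot v\le L(x,v)+r\,g(x,v).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a corrector.} By compactness, $\int g\,d\mu\ge J(\mu)+3b$ on $\cM$ for some $b>0$. Apply Lemma \ref{lem:maps} with this $b$ and put $F=g-\Lambda^+-b$. Then $\int F\,d\mu\ge b$ on $\cM$.

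Let $Q=\ol\Om\times\ol B_{R+1}$. There is $A>0$ such that $\int(AL+F)\,d\mu>0$ for all holonomic $\mu$ on $Q$. Otherwise there would be holonomic $\mu_j$ on $Q$ with $0\le j\int L\,d\mu_j\le-\int F\,d\mu_j$, and a weak limit would be a Mather measure with $\int F\,d\mu\le0$. Lemma \ref{lem:HB} now gives $\psi\in C^1(\R^n)$ with $D\psi\cdot v\le AL+F$ on $Q$.

\emph{Step 2: a barrier on $\ol\Om$.} Fix $s\in(0,1)$ with $s|w-w_*|\le\eps/2$ on $\ol\Om$. Lemma \ref{lem:smooth}, applied to $(1-s)w+sw_*$ with $\delta=r^2$, gives $\wt w_\lb$ with $H(x,D\wt w_\lb)\le-sf_*+r^2$. Set
\[
\varphi_\lb=(1-rA)\wt w_\lb+r\psi .
\]
On $\ol\Om$ we have $|\varphi_\lb-w|\le\eps/2+o(1)$ and $|D\varphi_\lb|\le R_0-1+o(1)$. For small $\lb$,
\begin{equation}\label{eq:varphi}
D\varphi_\lb\cdot v\le(1-rA)(L-sf_*+r^2)+r(AL+F)\le L+rF-\tfrac s2f_*+r^2\qquad\text{on }Q .
\end{equation}

\emph{Step 3: transfer to $\ol\Om_\lb$.} Take a smooth $\omega:\R^n\to[0,1]$ that vanishes on an open set $\cN_0\supset\cA$ and equals $1$ outside $\cN$. Put
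\[
\Psi_\lb=\Phi_\lb^+-t_\lb\,\omega N,\qquad t_\lb=\sup_{\Om_\lb}\max\{d,0\}+\|\Phi_\lb^+-\Id\|_\infty .
\]
Then $\Psi_\lb\to\Id$ in $C^1$. Moreover $\Psi_\lb(\ol\Om_\lb)\subset\ol\Om$ by \eqref{eq:N}. Indeed, for $x\in\ol\Om_\lb$ we have $d(\Phi^+_\lb(x))\le0$ if $x\in\cN$, while $d(\Phi_\lb^+(x))\le t_\lb$ and $\omega(x)=1$ otherwise.

Define $\phi_\lb=\varphi_\lb\circ\Psi_\lb$. The first two estimates hold for small $\lb$. For the third, evaluate \eqref{eq:varphi} at $(\Psi_\lb(x),D\Psi_\lb(x)v)\in Q$. If $x\in\cN_0$, Lemma \ref{lem:maps}(ii) gives
\[
D\phi_\lb(x)\cdot v\le L+r\Lambda^++rF+o(r)=L+r(g-b)+o(r).
\]
If $x\notin\cN_0$, then $f_*(\Psi_\lb(x))\ge c_0$ for a constant $c_0>0$, and so $D\phi_\lb(x)\cdot v\le L(x,v)-sc_0/2+o(1)$. All errors are uniform in $(x,v)$, so both bounds imply the third estimate for small $\lb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:had}]
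For a constant $g>\max_\cM J$, Proposition \ref{prop:bar} and \eqref{eq:max} give $H(x,D\phi_\lb)\le rg$ on $\ol\Om_\lb$. Hence $c(\lb)\le rg$ for small $\lb$. On the other hand, \eqref{eq:test} with $\wt H=H$ and $C=c(\lb)+r^2$ gives
\[
c(\lb)\ge r\int\Lambda^-d\mu-o(r)\ge r(J(\mu)-b)-o(r)
\]
for every $\mu\in\cM$ and $b>0$.
\end{proof}

We turn to Theorem \ref{thm:main}. Since $d$ is Lipschitz, \hD1 and \hD2 remain true when $(r,V)$ is replaced by $(\lb,\eta V)$. We may therefore assume that $r=\lb$ and $\eta=1$. Define
\[
Z(w):=\max_{\mu\in\cM}\Big\{J(\mu)-\int G(x,v,w(x))\,d\mu\Big\},\qquad w\in\cS,
\]
so that $\cE^{1,\zeta}=\{w\in\cS\mid Z(w)\le\zeta\}$. By \hH3 and the compactness of $\cM$, the map $t\mapsto Z(w+t)$ is a continuous increasing bijection of $\R$. The next two lemmas hold under the assumptions of Theorem \ref{thm:main}, along any sequence $\lb\to0^+$.

\begin{lem}\label{lem:low}
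Let $u_\lb$ be admissible solutions, $w\in\cS$ and $\liminf C_\lb/\lb\ge Z(w)$. Then
\[
\limsup\ \max_{\ol\Om_\lb}(w-u_\lb)\le0 .
\]
\end{lem}

\begin{proof}
Suppose that $m_\lb:=\max_{\ol\Om_\lb}(w-u_\lb)\to m\in(0,\infty]$ along a subsequence. Let $t=m$ if $m<\infty$, and $t=1$ otherwise. Choose $b>0$ with $Z(w-t)+3b<Z(w)$. Then choose $\eps>0$ such that $|G(x,v,s)-G(x,v,w(x)-t)|\le b$ whenever $|v|\le R$ and $|s-w(x)+t|\le3\eps$.

Apply Proposition \ref{prop:bar} to $w$, $\eps$ and $g=G(x,v,w(x)-t)+Z(w-t)+b$. By \eqref{eq:max} and \hH2, for small $\lb$,
\begin{equation}\label{eq:strict}
H_\lb(x,D\phi_\lb(x),s)\le\lb\big(Z(w-t)+3b\big)<C_\lb\qquad\text{if }x\in\ol\Om_\lb,\ |s-w(x)+t|\le3\eps .
\end{equation}
Let $x_\lb$ minimize $u_\lb-\phi_\lb$ on $\ol\Om_\lb$. Then
\[
H_\lb\big(x_\lb,D\phi_\lb(x_\lb),u_\lb(x_\lb)\big)\ge C_\lb,\qquad m_\lb-2\eps\le(w-u_\lb)(x_\lb)\le m_\lb .
\]
If $m<\infty$, this contradicts \eqref{eq:strict} with $s=u_\lb(x_\lb)$. If $m=\infty$, the family is unbounded, so $H_\lb$ is nondecreasing in $u$. We then contradict \eqref{eq:strict} with $s=w(x_\lb)-1\ge u_\lb(x_\lb)$.
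\end{proof}

\begin{lem}\label{lem:up}
Let $u_\lb$ be admissible subsolutions with $u_\lb(x_0)$ bounded below for some $x_0\in\Om$. Along a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $u_\lb\to u\in\cS$ locally uniformly in $\Om$, and $\liminf C_\lb/\lb\ge Z(u)$;
\item[(ii)] $u_\lb\to+\infty$ locally uniformly in $\Om$, and $C_\lb/\lb\to+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|p|\le H_\lb(x,p,s)+\max_{|v|=1}L_\lb(x,v,s)$. Let $C_*=2+\max_{\ol\cU\times\ol B_1}|L|$. For each $M>0$ and all small $\lb$, it follows that $|Du_\lb|\le C_*$ in the open set $\Om_\lb\cap\{|u_\lb|<M\}$. Consequently,
\begin{equation}\label{eq:trunc}
\text{the truncation of $u_\lb$ at the levels $\pm M$ is locally $C_*$-Lipschitz in }\Om_\lb .
\end{equation}
Here $C_*$ does not depend on $M$. The set $\Om$ is connected, and each of its compact subsets lies in $\Om_\lb$ for small $\lb$. So a subsequence converges locally uniformly, either to $+\infty$ or to a function $u$, and $u\in\cS$ by stability.

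Fix $b>0$ and take $\Phi^-_\lb$ from Lemma \ref{lem:maps}. We claim that $u_\lb\circ\Phi^-_\lb$ tends to the same limit uniformly on $\cA$. For small $t>0$ and $x\in\cA$, the segment from $x$ to $x-tN(x)$ lies in $\cN\cap\ol\Om$. For small $\lb$, its image under $\Phi_\lb^-$ is a curve in $\Om_\lb$ of length at most $2t\|N\|_\infty$ that ends in $\{d\le-t/2\}$. The claim follows from \eqref{eq:trunc} on letting $\lb\to0$ and then $t\to0$.

If the limit is finite, we use \eqref{eq:test} with $\wt H=H_\lb(x,p,u_\lb(x))$ and get
\[
0\le C_\lb+\lb\int\big(G(x,v,u(x))-\Lambda^-\big)\,d\mu+o(\lb),\qquad\mu\in\cM .
\]
Hence $\liminf C_\lb/\lb\ge Z(u)-b$ for every $b>0$. If the limit is $+\infty$, then $H_\lb$ is nondecreasing in $u$. For any $w\in\cS$ and small $\lb$ we then have $H_\lb(x,Du_\lb,w(x))\le C_\lb$ near $\Phi_\lb^-(\cA)$. The same computation gives $\liminf C_\lb/\lb\ge Z(w)$, and $Z$ is unbounded above.
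\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). The set $\cE^{1,\zeta}$ is nonempty, so $u_\lb$ is bounded below by Lemma \ref{lem:low}. By Lemma \ref{lem:up}, every sequence has a subsequence converging locally uniformly to an element of $\cE^{1,\zeta}$. By Lemma \ref{lem:low}, this limit dominates every element of $\cE^{1,\zeta}$. Thus $u_\lb\to u_0=\max\cE^{1,\zeta}$, which gives (b). If $Z(u_0)<\zeta$, then $u_0+t\in\cE^{1,\zeta}$ for some $t>0$, against maximality. This proves \eqref{eq:zeta}.

To see that $u_0$ is a supersolution on $\ol\Om$, let $\varphi\in C^1(\R^n)$ be such that $u_0-\varphi$ has a strict minimum $0$ over $\ol\Om$ at $y$. Let $y_\lb$ minimize $u_\lb-\varphi$ on $\ol\Om_\lb$. Lemma \ref{lem:low} and the convergence at interior points near $y$ give
\[
(u_0-\varphi)(y_\lb)-o(1)\le(u_\lb-\varphi)(y_\lb)\le o(1).
\]
So $y_\lb\to y$ and $u_\lb(y_\lb)\to u_0(y)$. Passing to the limit in the supersolution inequality yields $H(y,D\varphi(y))\ge0$. Under \hD3, the truncations in \eqref{eq:trunc} are equi-Lipschitz on all of $\ol\Om_\lb$, so the convergence is uniform.

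Clearly (b) implies (c). Assume (c). Then $C_\lb/\lb$ is bounded below as $\lb\to0^+$, by Lemma \ref{lem:up}. It is bounded above, since otherwise Lemma \ref{lem:low} would give $\lim u_\lb(x_0)\ge w(x_0)$ for all $w\in\cS$. Suppose it has two cluster values $\zeta<\zeta'$. The first part of the proof, applied along sequences, shows that $\max\cE^{1,\zeta}$ and $\max\cE^{1,\zeta'}$ agree at $x_0$. But $t+\max\cE^{1,\zeta}\in\cE^{1,\zeta'}$ for small $t>0$. This contradiction proves (a).
\end{proof}

\begin{rmk}\label{rmk:exist}
Suppose in addition that each $\Om_\lb$ is a connected Lipschitz domain, that $H_\lb$ is nondecreasing in $u$, and that (a) holds. Then \eqref{eq:lb} has a solution for small $\lb$. Indeed, \eqref{eq:strict} with $w\in\cE^{1,\zeta}$ and $t=1$ shows that $\phi_\lb-1$ is a subsolution. For fixed small $\lb$, the subsolutions above it are equi-Lipschitz, and they are bounded at $x_0$ by Lemma \ref{lem:up}. Their supremum is a solution by Perron's method.
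\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:dil}]
As in \cite{TZ}, put $\wt u_\lb(x)=u_\lb((1+s_\lb)x)/(1+s_\lb)$. It solves \eqref{eq:lb} on the fixed domain $\Om$, with Hamiltonian $H_\lb((1+s_\lb)x,p,(1+s_\lb)u)$. After shrinking $\cU$, this Hamiltonian satisfies \hH1--\hH3 with $G+\eta\,x\cdot\partial_xL$ in place of $G$.

For a fixed domain and $r=\lb$, the conclusion of Lemma \ref{lem:maps} holds without \hH4. Take $J=0$, $\Lambda^\pm=0$, $\Phi^+_\lb=\Id$ and $\Phi_\lb^-=\Id-t_\lb N$, with $t_\lb>0$ so small that (ii) follows from the uniform continuity of $L$ on compact sets. The proof of Theorem \ref{thm:main} therefore applies to $\wt u_\lb$.
\end{proof}

\section{Convergence for domains moving faster than the discount}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Put $J_*=J(\mu_V)$. Since $\lb=o(r)$, Theorem \ref{thm:had} gives
\begin{equation}\label{eq:fastc}
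c(\lb)=rJ_*+o(r),\qquad C_\lb=rJ_*+o(r).
\end{equation}
For uniformly bounded $z_\lb\in C(\ol\Om_\lb)$, let $c_\lb[z_\lb]$ be the ergodic constant of $H_\lb(x,p,z_\lb(x))$ on $\Om_\lb$. By \hD3, Lemma \ref{lem:smooth} and Proposition \ref{prop:M} apply on $\Om_\lb$, both to this Hamiltonian and to $H$. Recall that $H_\lb\to H$ and $L_\lb\to L$ locally uniformly. So the ergodic constants and the gradients of critical subsolutions stay bounded as $\lb\to0$. Also, for each $A$ we have $L_\lb(x,v,z_\lb)\ge A|v|-C_A$ for small $\lb$. The proof of Proposition \ref{prop:M} thus confines the velocities of all these Mather measures to a fixed ball. We take $R$ in \eqref{eq:R} larger than its radius.

\emph{Step 1: almost minimizing measures converge to $\mu_V$.} Let $\nu_\lb$ be holonomic on $\ol\Om_\lb\times\ol B_R$, with $\int L\,d\nu_\lb\le-rJ_*+o(r)$. Fix $f\in C(\ol\cU\times\R^n)$. For $s>0$, let $\mu_s$ maximize $J(\mu)-s\int f\,d\mu$ on $\cM$. As $s\to0$ we have $J(\mu_s)\to J_*$, so $\mu_s\rightharpoonup\mu_V$ by uniqueness. The function
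\[
g=J_*+s\Big(f-\int f\,d\mu_s\Big)+s^2
\]
satisfies $\int g\,d\mu-J(\mu)\ge J_*-J(\mu_s)+s^2>0$ on $\cM$. Integrating the last inequality of Proposition \ref{prop:bar} against $\nu_\lb$ gives $0\le\int L\,d\nu_\lb+r\int g\,d\nu_\lb$. Hence $\liminf\int f\,d\nu_\lb\ge\int f\,d\mu_s-s$. Letting $s\to0$, and then replacing $f$ by $-f$, we obtain $\nu_\lb\rightharpoonup\mu_V$.

\emph{Step 2: the additive constant.} Suppose that $\max_{\ol\Om_\lb}|z_\lb-z|\to0$ with $z\in C(\ol\cU)$. Let $\mu_\lb$ and $\nu_\lb$ be Mather measures on $\ol\Om_\lb$ of $H$ and of $H_\lb(x,p,z_\lb(x))$, respectively. As in \cite[Section 4]{TZ}, we use each as a competitor for the other:
\[
\lb\int G(x,v,z)\,d\nu_\lb-o(\lb)\le c(\lb)-c_\lb[z_\lb]\le\lb\int G(x,v,z)\,d\mu_\lb+o(\lb).
\]
In particular $\int L\,d\nu_\lb=-c(\lb)+O(\lb)$. By \eqref{eq:fastc}, Step 1 applies to both $\mu_\lb$ and $\nu_\lb$. Therefore
\begin{equation}\label{eq:frozen}
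\frac{c_\lb[z_\lb]-c(\lb)}{\lb}\longrightarrow-\int G(x,v,z(x))\,d\mu_V .
\end{equation}

Next, $c_\lb[u_\lb]=C_\lb$. The inequality $\le$ holds because $u_\lb$ is a subsolution. If it were strict, Lemma \ref{lem:smooth} would give $\phi\in C^1$ with $H_\lb(x,D\phi,u_\lb)<C_\lb$ on $\ol\Om_\lb$, which fails at a minimum point of $u_\lb-\phi$.

Property \eqref{eq:trunc} used only that $C_\lb\to0$. Together with \hD3, it shows that along a subsequence $u_\lb$ tends uniformly on $\ol\Om_\lb$ to some $u\in\cS$, or to $+\infty$, or to $-\infty$. In the second case $H_\lb$ is nondecreasing in $u$, so $C_\lb\ge c_\lb[w_*+t]$ for each $t\in\R$ and small $\lb$. By \eqref{eq:frozen}, $\zeta\ge-\int G(x,v,w_*+t)\,d\mu_V$ for all $t$, contradicting \hH3. The third case is symmetric. Hence $u_\lb\to u$, the limit solves \eqref{eq:0} by stability, and \eqref{eq:frozen} gives
\begin{equation}\label{eq:norm}
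\int G(x,v,u(x))\,d\mu_V+\zeta=0 .
\end{equation}

\emph{Step 3: maximality.} Let $w\in\cS$, $m=\max_{\ol\Om}(w-u)$ and $f=m-w+u$, so that $f\ge0$ on $\ol\Om$. We claim that $\int f\,d\mu_V=0$. If not, the continuous function $J_*-J(\mu)+\int f\,d\mu$ is positive on $\cM$, hence larger than $5\eps$ for some $\eps>0$. Apply Proposition \ref{prop:bar} to $w$, $\eps$ and $g=J_*+f-5\eps$. At a minimum point $x_\lb$ of $u_\lb-\phi_\lb$ on $\ol\Om_\lb$ we have $f(x_\lb)\le2\eps+o(1)$. So, by \eqref{eq:max} and \hH2,
\[
C_\lb\le H_\lb\big(x_\lb,D\phi_\lb(x_\lb),u_\lb(x_\lb)\big)\le r(J_*-3\eps)+o(r),
\]
which contradicts \eqref{eq:fastc}. Thus $w=u+m$ holds $\mu_V$-a.e.

If moreover $\int G(x,v,w)\,d\mu_V+\zeta\ge0$, then \eqref{eq:norm} and \hH3 force $m\le0$. So $u$ is the largest such $w$. It does not depend on the subsequence, and the proof is complete.
\end{proof}

\section{Divergence under a shear of the domain}\label{sec:5}

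Like the examples in \cite{Zi,Tu}, ours repeats one pattern on a sparse sequence of scales. The minimizing orbits are circles on the top face of $\Om$. After the shear, following this face requires vertical motion, whose cost is of order $\lb$ because $L$ has a kink at $v_3=0$. We flatten the kink near certain circles, so that the cost disappears for some values of $\lb$ and not for others.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Write $x=(x',x_3)$ and $x^\perp=(-x_2,x_1)$. Choose smooth radial functions $\chi_k:\R^2\to[0,1]$, $k\ge0$, with disjoint compact supports in $\{|x'|<3/2\}$. We require that $\chi_0=1$ on $\{|x'|\le1\}$, and that $\chi_k=1$ on a circle $\{|x'|=\varrho_k\}$ for $k\ge1$. Numbers $1=\beta_0>\beta_1>\dots>0$ with $\beta_k\|\chi_k\|_{C^k}\le2^{-k}$ will be chosen inductively. Put
\begin{gather*}
f_k(s)=\max\{|s|-\beta_k,\beta_k^2\},\qquad P(x',s)=|s|+\sum_{k\ge0}\chi_k(x')\big(f_k(s)-|s|\big),\\
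L(x,v)=\tfrac12|v'-x^\perp|^2+\tfrac12v_3^2+P(x',v_3)+1-x_3 .
\end{gather*}
For each $x'$, the function $P(x',\cdot)$ is a convex combination of $|\cdot|$ and one $f_k$, so it is convex and nonnegative. Since $|f_k(s)-|s||\le\beta_k$, all derivatives of $L$ in $x$ exist and are continuous. As $L$ is uniformly convex in $v$, its Hamiltonian
\begin{equation}\label{eq:Hex}
H(x,p)=\tfrac12|p'|^2+p'\cdot x^\perp+\max_{s\in\R}\big(p_3s-\tfrac12s^2-P(x',s)\big)+x_3-1
\end{equation}
is $C^1$. We have $L\ge0$ over $\ol\Om$, and $L=0$ along the closed curve $(\frac32\cos t,\frac32\sin t,1)$. Hence $c(H)=0$, and (i) holds.

The solutions $u_\lb$ exist, are unique and are equi-Lipschitz on the convex sets $\ol\Om_\lb$ \cite{S,CDL}. If they converged pointwise in $\Om$, then $\min_{\ol\Om_\lb}u_\lb$ would converge. We show that it does not.

\emph{Small values.} Let $\lb=\beta_k/2$ with $k\ge1$. The closed curve
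\[
\gamma(t)=(\varrho_k\cos t,\ \varrho_k\sin t,\ 1-\lb^2+\lb\varrho_k\cos t)
\]
lies in $\Om_\lb$. Along it $|\dot\gamma_3|\le\beta_k$, so $P=\beta_k^2=4\lb^2$, and the mean of $L(\gamma,\dot\gamma)$ over a period is at most $7\lb^2$. The subsolution property gives $\lb\int u_\lb(\gamma)\,dt\le\int L(\gamma,\dot\gamma)\,dt$. Therefore
\begin{equation}\label{eq:small}
\min u_\lb\le7\lb\qquad\text{for }\lb=\beta_k/2 .
\end{equation}

\emph{Large values.} Fix $k$ and let $\omega=1-\sum_{j\le k}\chi_j$. Then
\begin{equation}\label{eq:P}
P(x',s)\ge\omega|s|+(1-\omega)\beta_k^2-\beta_{k+1},\qquad|x'|^2\ge\omega .
\end{equation}
For $\lb<1$, let $z=1+\lb x_1-x_3$, which is nonnegative on $\ol\Om_\lb$. The function $\theta(z)=\sqrt\lb\,(1-e^{-z/\sqrt\lb})$ satisfies $0\le\theta\le\min\{z,\sqrt\lb\}$ and $0\le1-\theta'\le\min\{1,z/\sqrt\lb\}$. Define
\[
\phi=\tfrac14\,\omega x_2\,\theta(z)-\lb\big(x_2+\tfrac18x_1x_2\big),\qquad p=D\phi .
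\]
On $\ol\Om_\lb$ we have $|\phi|\le3\sqrt\lb$, $|p_3|\le\omega$ and $\frac12|p'|^2\le A_k(\sqrt\lb\,z+\lb^2)$, where $A_k$ depends only on $\chi_0,\dots,\chi_k$. Since $\omega$ is radial,
\begin{align*}
p'\cdot x^\perp&=\tfrac14\omega x_1\theta-\lb x_1-\tfrac\lb8|x'|^2+\tfrac\lb4x_2^2(1-\omega\theta')\\
&\le\tfrac z2-\lb x_1-\tfrac\lb8\omega+\lb(1-\omega)+\sqrt\lb\,z .
\end{align*}
We insert these bounds in \eqref{eq:Hex}. Using \eqref{eq:P} and $x_3-1=\lb x_1-z$, we get
\[
H(x,D\phi)\le-\tfrac\lb8+A_k\lb^2+\beta_{k+1}-z\big(\tfrac12-(A_k+1)\sqrt\lb\big)-(1-\omega)\big(\beta_k^2-\tfrac98\lb\big).
\]
Given $\beta_k$, choose $0<\lb_k\le\beta_k^2/2$ with $(A_k+1)\sqrt{\lb_k}\le1/8$. Then choose $\beta_{k+1}\le\lb_k^2$, small enough for the condition stated at the beginning. For $\lb=\lb_k$ we obtain $H(x,D\phi)\le-\lb/8+\lb/64\le-\lb/10$ on $\ol\Om_\lb$. At a minimum point of $u_\lb-\phi$, the supersolution property gives $u_\lb\ge1/10$. Hence
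\[
\min u_\lb\ge\tfrac1{10}-6\sqrt\lb\qquad\text{for }\lb=\lb_k .
\]
Together with \eqref{eq:small}, this proves (ii).
\end{proof}

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Extend $w$ to a Lipschitz function on $\R^n$. Let $w_t$ be its convolution with a standard mollifier supported in $B_{t/2}$, and put $\wt w(x)=w_t(x-tN(x))$. For small $t$ and $x\in\ol\Om$, \eqref{eq:N} gives $d(x-tN(x))\le-t$. So, up to an error $O(t)$, the vector $D\wt w(x)$ is an average of values $Dw(y)$ with $y\in\Om$ and $|y-x|=O(t)$. By Jensen's inequality and uniform continuity, $H(x,D\wt w(x))\le f(x)+o(1)$ uniformly on $\ol\Om$ as $t\to0$. Also $\wt w\to w$ uniformly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:maps}]
Enlarge $K$ so that $|V|\le K$. Put $C_1=3\|N\|_\infty$, and let $a>0$ be a number to be fixed at the end.

\emph{Step 1: two velocities differ by an almost tangential vector.} Let $\xi,\xi'$ be $a$-velocities on a neighborhood of $y\in\partial\Om$. We claim that
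\begin{equation}\label{eq:tan}
|(\xi-\xi')\cdot Dd|\le C_1a\qquad\text{a.e. near }y .
\end{equation}
Let $z\in\ol\Om$ lie in a small fixed ball around $y$, let $\lb$ be small, and put $x=z-2arN(y)+r\xi$. By \eqref{eq:N}, $d(x-r\xi)\le-2ar$, so $x\in\Om_\lb$. Hence $d(x-r\xi')\le ar$. A second use of \eqref{eq:N} gives
\[
z+re\in\ol\Om,\qquad e:=\xi-\xi'-3aN(y).
\]
It follows that $d(x+re)\le d(x)$ for all $x$ in a smaller fixed ball around $y$. For $x\notin\Om$, translate a nearest point of $\ol\Om$. For $x\in\Om$, translate the ball $B(x,|d(x)|)$ and recall that $\Om$ is the interior of $\ol\Om$. Letting $\lb\to0$ gives $e\cdot Dd\le0$ a.e. near $y$, so $(\xi-\xi')\cdot Dd\le C_1a$. Exchanging $\xi$ and $\xi'$ proves \eqref{eq:tan}.

\emph{Step 2: gluing.} For $y\in E$, choose a ball $B_y\subset\cO$ centered at $y$ on which $V(y)$ is an $a$-velocity. Let $\{\chi_i\}_{i\ge1}$ be a smooth partition of unity on $\bigcup_{y\in E}B_y$, with $\chi_i$ compactly supported in $B_{y_i}$. Put $\xi_i=V(y_i)$. The functions $\mu\mapsto\int(1-\sum_{i\le m}\chi_i)\,d\tau_\mu$ are continuous on $\cM$ by Proposition \ref{prop:sigma}(i). They decrease to $0$ as $m\to\infty$, by \hD2. By Dini's theorem, we can fix $m$ so that $\Theta=\sum_{i\le m}\chi_i$ satisfies
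\begin{equation}\label{eq:dini}
\int(1-\Theta)\,d\tau_\mu\le a\qquad\text{for all }\mu\in\cM .
\end{equation}
Set $W=\sum_{i\le m}\chi_i\xi_i$ and $h=(C_1+1)a+K(1-\Theta)$. We claim that, for small $\lb$ and all $x\in\cO$,
\begin{equation}\label{eq:glue}
x\in\Om_\lb\ \Rightarrow\ d(x-rW(x))\le rh(x),\qquad x\notin\Om_\lb\ \Rightarrow\ d(x-rW(x))\ge-rh(x).
\end{equation}
If $|d(x)|>Kr$ or $\Theta(x)=0$, this follows from \hD1 and $|W|\le K\Theta$.

Otherwise choose $j\le m$ with $\chi_j(x)>0$. By Step 1, for each $i\le m$ we have $|(\xi_i-\xi_j)\cdot Dd|\le C_1a$ a.e. in an open set containing $\supp\chi_i\cap\supp\chi_j\cap\partial\Om$. By compactness, for small $\lb$ independent of $x$, this open set contains $B(x,2Kr)$ whenever $\chi_i(x)>0$. Now
\[
W(x)-\xi_j=\sum_{i\le m}\chi_i(x)(\xi_i-\xi_j)-(1-\Theta(x))\xi_j ,
\]
so $|(W(x)-\xi_j)\cdot Dd|\le h(x)-a$ a.e. in that ball. Hence $|d(x-rW(x))-d(x-r\xi_j)|\le r(h(x)-a)$. Since $\xi_j$ is an $a$-velocity on $B_{y_j}$, \eqref{eq:glue} follows.

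\emph{Step 3: the maps.} Take open sets $\Gamma\subset\cO_2\Subset\cO_1\Subset\cO\cap\{|d|<\rho_1\}$, and $\chi\in C_c^\infty(\cO)$ equal to $1$ on $\cO_1$. Define
\[
W^\pm=\chi\,(W\pm2hN),\qquad\Phi_\lb^\pm=\Id\mp rW^\pm,\qquad\Lambda^\pm=-\delta_{W^\pm}L .
\]
Property (ii) follows from \hH4. By \eqref{eq:glue} and \eqref{eq:N}, for $x\in\cO_1$ and small $\lb$,
\[
x\in\Om_\lb\ \Rightarrow\ d(x-rW^+(x))\le-ar,\qquad x\notin\Om_\lb\ \Rightarrow\ d(x-rW^-(x))\ge ar .
\]
The first implication gives $\Phi^+_\lb(\cO_2\cap\ol\Om_\lb)\subset\ol\Om$, by continuity. If $z\in\cO_2\cap\ol\Om$ and $x=\Phi_\lb^-(z)$, then $x\in\cO_1$ and $x-rW^-(x)=z+O(r^2)$. The second implication then forces $x\in\Om_\lb$. Finally, $\cA\setminus\cO_2$ is a compact subset of $\Om$, so it lies in an open set $\Om'\Subset\Om$. Property (i) holds with $\cN=\cO_2\cup\Om'$.

\emph{Step 4: the integrals.} For $\tau_\mu$-a.e. $y$ we have $y\in E$. For almost all such $y$, Step 1 and Proposition \ref{prop:sigma}(ii) give $|(\xi_i-V(y))\cdot n_\mu(y)|\le C_1a$ whenever $\chi_i(y)>0$. Hence $|(W-V)\cdot n_\mu|\le h$ holds $\tau_\mu$-a.e. By \eqref{eq:sigma} and \eqref{eq:dini},
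\[
\Big|\int\Lambda^\pm d\mu-J(\mu)\Big|=\Big|\int_\Gamma(W^\pm-V)\cdot n_\mu\,d\tau_\mu\Big|\le3\int h\,d\tau_\mu\le3a\Big((C_1+1)\max_{\mu\in\cM}\tau_\mu(\Gamma)+K\Big).
\]
The maximum is finite by Proposition \ref{prop:sigma}(i). Choosing $a$ small gives (iii). As $b$ is arbitrary, $J$ is a uniform limit of continuous functions on $\cM$.
\end{proof}

\end{document}
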